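\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\title{Tame matrix problems and tame algebras\\ have at most exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\matr}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\rad}{\mathop{\rm rad}\nolimits}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\un}{\underline{n}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}
\maketitle

\begin{abstract}
Sergeichuk proved that the indecomposable canonical matrices of a tame linear matrix problem fill a finite number of points and straight lines in each size. The bound on this number due to Br\"ustle and Sergeichuk is exponential in the square of the size. We give a bound that is exponential in the size itself. In particular, a tame algebra with $r$ simple modules has at most $c^dr$ one-parameter families of indecomposable $d$-dimensional modules, where $c$ is an absolute constant; exponential growth does occur. We also prove that the number $p$ of intersection points of a line in Sergeichuk's theorem, which he conjectured to be $0$, is at most $2$ and can be equal to $2$.
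\end{abstract}

Throughout, $k$ is an algebraically closed field, and algebras and modules are finite dimensional over $k$. There are three sections, each with its own introduction.

Section \ref{S1} recalls Belitski\u\i's algorithm and Sergeichuk's form of the Tame--Wild Theorem \cite{ser}. It attaches a tree to every indecomposable canonical matrix. The nonzero free entries of the matrix are the edges of this tree and certain eigenvalues.

Section \ref{S2} shows that, in a tame problem, each of these eigenvalues is chosen from at most eight values, unless it is the parameter of a line. The same method gives the exact bound for the number of intersection points of a line.

Section \ref{S3} contains the main results, Theorems \ref{main1} and \ref{main2}. They bound the number of points and lines by $2^{12N}t^n$ for matrices of size $N$ of a tame problem with $t$ strips (here $n\le N$), and by $2^{72d}r$ for modules of dimension at most $d$ over a tame algebra with $r$ simple modules.

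\section{Trees of canonical matrices}\label{S1}

\subsection{Introduction}

We use the terminology of \cite{ser}. A \emph{linear matrix problem} is given by a pair $(\varGamma,\cM)$. Here $\varGamma$ is an algebra of upper triangular $t\times t$ matrices that contains the diagonal part of each of its matrices, and $\cM\subset k^{t\times t}$ is a subspace with $\varGamma\cM\varGamma\subset\cM$. Write $i\sim j$ if the $i$th and $j$th diagonal entries coincide in all matrices of $\varGamma$. A \emph{step-sequence} is a sequence $\un=(n_1,\dots,n_t)$ of nonnegative integers that is constant on the classes of $\sim$. The spaces $\Lambda=\varGamma_{\un\times\un}$ and $\cM_{\un\times\un}$ consist of the block matrices whose $n_i\times n_j$ blocks satisfy the linear relations that define $\varGamma$ and $\cM$. Matrices from $\cM_{\un\times\un}$ are \emph{equivalent} if they are conjugate by an invertible matrix from $\Lambda$. Belitski\u\i's algorithm \cite{bel,ser} selects one \emph{canonical} matrix in each equivalence class.

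\begin{theorem}[{Sergeichuk \cite[Theorem 3.1]{ser}}]\label{old}
Exactly one of the following holds for a linear matrix problem.
\begin{itemize}
\item[\rm(I)] {\rm (Tame type.)} For each $\un$, the set of indecomposable canonical matrices is a finite union of points and straight lines. Each line has the form $\{X\otimes I_m+B\otimes J_m(\lambda)\mid\lambda\in k\}$, where $J_m(\lambda)$ is a Jordan cell. It meets the other lines in $p$ points if $m>1$ and in $p$ or $p+1$ points if $m=1$, where $p$ does not depend on $m$.
\item[\rm(II)] {\rm (Wild type.)} For some $\un$, this set contains a plane, and the problem contains that of classifying pairs of matrices up to simultaneous similarity.
\end{itemize}
\end{theorem}

The ones that the algorithm puts into a canonical matrix form a forest. This is known: see \cite[Sect.~2.3]{ser} for triangular similarity, and Xu and Zhang \cite{xz}, who characterized indecomposability by the number of these ones. We recall the proof in Section \ref{s13} since we need the details. Section \ref{s14} collects the consequences of tameness that will be used.

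\subsection{Nodes and boxes}

For a class $\mathcal I$ of $\sim$ and a number $s$, take the $s$th row and the $s$th column of every strip $i\in\mathcal I$. We call this set of rows and columns a \emph{node} of class $\mathcal I$. The \emph{size} of a matrix $E$ is $|E|=N=n_1+\dots+n_t$. Its number of nodes is denoted by $n$; thus $n\le N$. Renumbering the nodes gives an equivalent matrix. Up to such a renumbering, we write $E\oplus F$ for the block-direct sum and $E^h=E\otimes I_h$ for the sum of $h$ copies of $E$. The \emph{restriction} of a matrix to a set of nodes is the submatrix formed by their rows and columns.

For matrices $E,F$ of the problem, let $\varGamma(E,F)$ and $\cM(E,F)$ be the spaces of $|F|\times|E|$ block matrices whose blocks satisfy the relations of $\varGamma$ and $\cM$. Put
\[
\cB(E,F)=\{FS-SE\mid S\in\varGamma(E,F)\}.
\]
A \emph{morphism} $E\to F$ is a matrix $S\in\varGamma(E,F)$ with $FS=SE$.

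Blocks are ordered from the lowest horizontal strip upwards, and from left to right within a strip. Each block of a matrix from $\cM_{\un\times\un}$ is either \emph{free} or is a fixed linear combination of preceding free blocks \cite[Sect.~2.4]{ser}. A free entry is specified by its block $(i,j)$, the node $\xi$ of its row, and the node $\zeta$ of its column. Denote by $V_{ij}^{\xi\zeta}$ the matrix in which this entry is $1$ and the other free entries are $0$. It lies in the rows of $\xi$ and the columns of $\zeta$.

The algorithm partitions a canonical matrix $M$ into \emph{boxes} $M_1,M_2,\dots$. After $q$ boxes have been reduced, the strips are subdivided into \emph{$q$-strips}, which are grouped into classes of \emph{linked} $q$-strips. Let $\cN_q$ be the space of matrices from $\cM_{\un\times\un}$ that vanish on the places of $M_1,\dots,M_q$, and put
\[
\Lambda_q=\{S\in\Lambda\mid MS-SM\in\cN_q\}.
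\]
The following description is taken from \cite[Sects.~1.4, 1.5, 2.4]{ser}.

\begin{itemize}
\item[(A1)] The set $\Lambda_q$ is an algebra of matrices that are upper block triangular with respect to the $q$-strips. It contains the block-diagonal part of each of its matrices. The diagonal blocks are arbitrary, except that they coincide on linked strips.
\item[(A2)] The box $M_q$ is the first block of the partition into $(q-1)$-strips that is not covered by $M_1,\dots,M_{q-1}$.
\item[(A3)] If $M_q$ is not free, then it is determined by the preceding boxes. If it is free and $MS-SM$ is nonzero on it for some $S\in\Lambda_{q-1}$ with zero diagonal blocks, then it is made zero. In these two cases the strips do not change. We call the remaining free boxes \emph{active}. An active box is reduced by equivalence to $\matr0I00$ if its horizontal and vertical strips are not linked. If they are linked, it is reduced by similarity to a Weyr matrix, which is a Jordan matrix with rows and columns permuted in a fixed way; we then call it a \emph{Weyr box}.
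\item[(A4)] Reduced boxes are never changed afterwards. The place of $M_q$ and the case of (A3) that applies to it depend only on $\un$ and $M_1,\dots,M_{q-1}$.
\end{itemize}

By (A2), the part covered by $M_1,\dots,M_q$ contains, together with an entry, all entries below it and to its left. Hence $\cN_q$ is spanned by the matrices $V_{ij}^{\xi\zeta}$ of the uncovered free entries, and
\begin{equation}\label{bim}
\Lambda_{q-1}\,\cN_q\,\Lambda_{q-1}\subset\cN_q .
\end{equation}
Let $H_q$ be obtained from $M$ by making all uncovered free entries zero. By \eqref{bim} and induction, $M$ may be replaced by $H_q$ in the definition of $\Lambda_0,\dots,\Lambda_q$.

\subsection{Links and clusters}\label{s13}

\begin{definition}
A \emph{link} of $M$ is an entry $1$ in the block $I$ of an active box $\matr0I00$, or an off-diagonal entry $1$ of a Weyr box. We view it as an edge directed from the node of its column to the node of its row and labelled by its block $(i,j)$. The \emph{$q$-clusters} are the connected components of the graph formed by all nodes and the links in $M_1,\dots,M_q$.
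\end{definition}

\begin{lemma}\label{clusters}
This graph is a forest, and $H_q$ is the direct sum of its restrictions to the $q$-clusters. The $q$-clusters fall into types, one type for each class of linked $q$-strips. If a type consists of $h$ clusters, then each strip of its class has $h$ rows, of which the $s$th belongs to the $s$th cluster, and these clusters have no other rows. The resulting bijections between clusters of one type preserve the nodes, the links, and the restrictions of $H_q$.
\end{lemma}

\begin{proof}
For $q=0$ the clusters are the nodes. A box that is not active changes nothing. The rows of an active box are indexed by the clusters of one type, and so are its columns.

A box $\matr0I00$ joins in pairs some clusters of two different types. The pairs form a new type. The new strip of a row is determined by its old strip and by whether its cluster was joined.

A Weyr box joins clusters of one type along its Jordan chains. The chains with a given length and eigenvalue form a new type. The new strip of a row is determined by its old strip and, for a cluster of this type, by the length and the eigenvalue of its chain and its place in the chain. In both cases the assertions pass from $q-1$ to $q$.
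\end{proof}

Thus the links of an indecomposable canonical matrix $M$ form a tree. We call it \emph{the tree of $M$}; isomorphisms of such trees must preserve the classes of nodes and the directions and labels of edges.

By the lemma, the block-diagonal matrices from $\Lambda_{q-1}$ commute with $H_{q-1}$. If $S\in\Lambda_{q-1}$ has zero diagonal blocks, then its commutators with $M$ and with $H_{q-1}$ coincide on $M_q$. So a free box $M_q$ is active if and only if
\begin{equation}\label{act}
\cB(H_{q-1},H_{q-1})\cap\cN_{q-1}\subset\cN_q .
\end{equation}

Let $M_v$ be a Weyr box. Take a $(v-1)$-cluster that meets it. Exactly one entry of $M_v$ has its row and its column in this cluster. Denote by $X$ and $B$ the restrictions to the cluster of $H_{v-1}$ and of the matrix $V_{ij}^{\xi\zeta}$ of this entry. For a square matrix $J$, put
\begin{equation}\label{XJ}
X(J)=X\otimes I+B\otimes J .
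\end{equation}
The Jordan cells of the Weyr boxes will be called the \emph{cells} of $M$. Each cell $J$ of $M_v$ gives a $v$-cluster, and the restriction of $H_v$ to it is $X(J)$.

Let $M$ be indecomposable. If its last active box is a Weyr box $M_v$, then this box is a single cell and $M=X(J_m(a))$. All $v$-strips are then linked and have one row. Each subsequent box is a single entry, so $X(J_m(\lambda))$ is canonical and indecomposable for all $\lambda$. In this case we put $\langle M\rangle=\{X(J_m(\lambda))\mid\lambda\in k\}$. In all other cases we put $\langle M\rangle=\{M\}$.

\subsection{Tame problems}\label{s14}

From now on the problem is tame. The proof of Theorem \ref{old}(I) in \cite[Sect.~3.4]{ser} shows that a parameter with infinitely many values can stand only in the last active box. In other words:
\begin{itemize}
\item[(T)] For each $\un$, only finitely many sequences of boxes precede the last active box in the indecomposable canonical matrices.
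\end{itemize}
So there are finitely many sets $\langle M\rangle$ for each $\un$. The lines of Theorem \ref{old} and its isolated points are all of this form, and it is these sets that we count.

The next lemma is the usual bound on the number of parameters.

\begin{lemma}\label{par}
Let $\phi\mapsto E_\phi$ be a regular map from a variety $Z$ to $\cM_{\un\times\un}$. Suppose that $\{\phi'\mid E_{\phi'}\text{ is equivalent to }E_\phi\}$ has dimension at most $\delta$ for each $\phi$. Then $\dim Z\le\delta+n$.
\end{lemma}

\begin{proof}
A matrix has at most $n$ indecomposable summands. By Theorem \ref{old}(I), there are finitely many regular maps $F:k^s\to\cM_{\un\times\un}$ with $s\le n$ whose images together meet every equivalence class. For each $F$, the pairs $(\phi,y)$ such that $E_\phi$ is equivalent to $F(y)$ form a constructible set of dimension at most $\delta+s$. The projections of these sets cover $Z$.
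\end{proof}

Let $M$ be an indecomposable canonical matrix. Since its links form a tree, we can give the nodes integer degrees such that $\deg\xi=\deg\zeta+1$ for each link from $\zeta$ to $\xi$. The \emph{weight} of an entry in a row of $\xi$ and a column of $\zeta$ is $1-\deg\xi+\deg\zeta$. Links have weight $0$. The weights within a cluster depend only on its own links, so all diagonal entries of a Weyr box have the same weight.

\begin{lemma}\label{weights}
If an active box of $M$ is not the last active box, then all its nonzero entries have weight $0$.
\end{lemma}

\begin{proof}
Let $M_v$ be the first active box with a nonzero entry of weight $w\ne0$. It is a Weyr box, and this entry is an eigenvalue. We show that $M_v$ is the last active box.

For $c\in k\setminus\{0\}$, let $D\in\Lambda$ be the diagonal matrix with $c^{\deg\xi}$ in the rows of each node $\xi$, and put $E^{(c)}=cD^{-1}ED$. This multiplies each entry of weight $w'$ by $c^{w'}$. The canonical form $M'$ of the indecomposable matrix $M^{(c)}$ begins with $M_1,\dots,M_{v-1}$, and its $v$th box is obtained from $M_v$ by multiplying the eigenvalues by $c^w$. By (T), we can choose $c$ such that this is the last active box of $M'$. Hence $M_v$ is a single cell and $M'=H_v^{(c)}$.

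The subsequent boxes of $M$ and $M'$ are single entries in the same places. Suppose that $M_q$ is the first active one among them. Then $H_{q-1}=H_v$ satisfies \eqref{act}. The map $E\mapsto E^{(c)}$ preserves all $\cN_j$ and takes $\cB(H_v,H_v)$ onto $\cB(M',M')$. So the $q$th box of $M'$ is active, a contradiction.
\end{proof}

Finally, we recall the passage from algebras to matrices \cite{dro}, \cite[Sect.~2.5]{ser}. Let $A$ be a basic algebra. Realize ${\rm End}_A(A)$ as a triangular algebra $\Delta$ of the above kind. The pair
\begin{equation}\label{pres}
\varGamma=\Delta\oplus\Delta,\qquad \cM=\matr{0}{\rad\Delta}{0}{0}
\end{equation}
gives the problem of classifying homomorphisms $f:P_1\to\rad P_0\subset P_0$ of projective modules. Indecomposable modules correspond bijectively, through their minimal presentations, to the indecomposable $f$ with $P_0\neq0$. If $A$ is tame, then so is \eqref{pres}: the cokernels along a plane as in (II) would give a two-parameter family of pairwise nonisomorphic indecomposable modules of bounded dimension.

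\section{Exceptional eigenvalues}\label{S2}

\subsection{Introduction}

Fix $\un$ and the first boxes $M_1,\dots,M_{v-1}$ of a canonical matrix, and suppose that the next box is a Weyr box.

\begin{definition}
An element $\lambda\in k$ is \emph{exceptional} for $M_1,\dots,M_{v-1}$ if there is an indecomposable canonical matrix that begins with these boxes, has the eigenvalue $\lambda$ in its $v$th box, and has an active box after the $v$th.
\end{definition}

Exceptional values appear, in one form or another, in the proofs of the Tame--Wild Theorem \cite{dro,cb,gnrsv,ser}. They are roots of certain determinants. Br\"ustle and Sergeichuk \cite{bs} estimated their number through the degrees of these determinants, which can grow with $\un$. We get an absolute bound.

\begin{theorem}\label{eight}
In a tame problem, at most eight values are exceptional for $M_1,\dots,M_{v-1}$.
\end{theorem}

In a footnote to \cite[Theorem 3.1]{ser}, Sergeichuk put forward the hypothesis that the number $p$ in Theorem \ref{old} is $0$. The hypothesis is false, and the correct bound is as follows.

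\begin{theorem}\label{two}
In a tame problem, a line $\{X(J_m(\lambda))\mid\lambda\in k\}$ meets the other lines in at most two points, not counting the point $\lambda=0$ if $m=1$. Thus $p\le2$. The value $p=2$ is attained.
\end{theorem}

\begin{example}\label{ex2}
The algebra $A=k[x,y]/(xy,x^3,y^3)$ is tame \cite{gp}. Take its regular representation $\Delta$ in the basis $x^2,\,y^2,\,x+y,\,x,\,1$. The matrices of the tame problem \eqref{pres} are the matrices
\[
xF_1+(x+y)F_2+y^2F_3+x^2F_4
\]
over $A$, with the free blocks $F_1,F_2,F_3,F_4$ in this order. One of the lines is given by $F_1=I$, $F_2=J=J_m(\lambda)$, $F_3=F_4=0$. It consists of the matrices $M=x(I+J)+yJ$.

In a matrix from $\cB(M,M)$, the coefficient of $y^2$ has the form $JU-U'J$, and that of $x^2$ has the form $(I+J)U''-U'''(I+J)$. For $\lambda=0$ the first expression, and for $\lambda=-1$ the second, has zero in its lower left corner. So for these two values $\cB(M,M)$ does not contain all matrices with $F_1=F_2=0$. By \eqref{act}, $M$ then has an active box after $F_2$. All strips are linked by that time, so $\langle M\rangle$ is another line through $M$. Hence the line has at least two intersection points for every $m$.
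\end{example}

The idea of both proofs is to construct a matrix $P$ that maps onto $X(\lambda)$ for all $\lambda$ and whose endomorphisms induce the same scalar for all $\lambda$. It is modelled on a preprojective representation of the Kronecker quiver. With its help, too many exceptional values produce the five subspace problem or the problem of three parallel arrows, and both are wild.

\subsection{Two technical lemmas}\label{s22}

Put $H=H_{v-1}$ and let $X,B$ be as in \eqref{XJ}. The spaces $\cN_0,\dots,\cN_v$ and $\Lambda_0,\dots,\Lambda_{v-1}$ are determined by the fixed boxes. We extend them to arbitrary matrices $E,F$ of the problem, of any sizes. Put $\Lambda_0(E,F)=\varGamma(E,F)$ and $\cN_0(E,F)=\cM(E,F)$, and for $1\le q\le v$ put
\begin{align*}
\cN_q(E,F)&=\{G\in\cN_{q-1}(E,F)\mid\Lambda_{q-1}(F,H)\,G\,\Lambda_{q-1}(H,E)\subset\cN_q\},\\
\Lambda_q(E,F)&=\{S\in\Lambda_{q-1}(E,F)\mid FS-SE\in\cN_q(E,F)\}.
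\end{align*}

\begin{lemma}\label{ext}
\begin{itemize}
\item[\rm(a)] The spaces $\Lambda_q(\cdot,\cdot)$ contain all morphisms and are closed under products. For $q\ge1$, the spaces $\cN_q(\cdot,\cdot)$ are closed under multiplication on both sides by the spaces $\Lambda_{q-1}(\cdot,\cdot)$. In particular, on direct sums all these spaces are computed block by block.
\item[\rm(b)] $\cN_q(H,H)=\cN_q$ for $q\le v$, and $\Lambda_q(H,H)=\Lambda_q$ for $q<v$.
\item[\rm(c)] Let $E'-E\in\cN_q(E,E)$. Then replacing $E$ by $E'$ in either argument does not change $\Lambda_j(\cdot,\cdot)$ for $j\le q$, nor $\cN_j(\cdot,\cdot)$ for $j\le\min(q+1,v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Use induction on $q$. In (a), the statement about $\cN_q$ follows from its definition and the induction hypothesis. The statement about $\Lambda_q$ then follows from the identity
\[
F'S'S-S'SE=(F'S'-S'F)S+S'(FS-SE).
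\]
Statement (b) follows from \eqref{bim}.

For (c) it suffices, by (a), to show that the identity matrix lies in $\Lambda_j(E,E')$ and $\Lambda_j(E',E)$ for $j\le q$. This is clear for $j=0$. If it holds for $j-1$, then $\cN_j(E,E')=\cN_j(E',E)=\cN_j(E,E)$. This space contains $E'-E$, so it holds for $j$.
\end{proof}

We abbreviate
\[
\cL=\Lambda_{v-1}(\cdot,\cdot),\qquad\cL'=\Lambda_v(\cdot,\cdot),\qquad\cN'=\cN_v(\cdot,\cdot).
\]
Since $X$ is a direct summand of $H$, (A1) and Lemma \ref{clusters} show that the algebra $R=\cL(X,X)$ consists of upper triangular matrices with equal diagonal entries. Let $\chi(\rho)$ be the diagonal entry of $\rho\in R$. We have $\cN_{v-1}(X,X)=kB\oplus\cN'(X,X)$. Since the $v$th box is active,
\begin{equation}\label{cong}
X\rho-\rho X\equiv0,\qquad\rho B\equiv B\rho\equiv\chi(\rho)B\pmod{\cN'(X,X)}
\end{equation}
for all $\rho\in R$. If $J$ is a $g\times g$ matrix, then by Lemma \ref{ext}(c) we may replace $X(J)$ by $X^g$ in the arguments of $\cL$ and $\cN'$. In particular, $\cL(X(J),X(J))=R\otimes k^{g\times g}$. Denote by $\mathfrak r$ its nilpotent ideal $\ker\chi\otimes k^{g\times g}$, whatever $g$ is.

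\begin{lemma}\label{cover}
Suppose that all nonzero entries of $X$ and $B$ have weight $0$. Let $J_1,\dots,J_e$ be Jordan cells with distinct eigenvalues, put $X_i=X(J_i)$, and let $W$ be any matrix of the problem. Then there exist a matrix $P$, morphisms $\pi_i:P\to X_i$, matrices $\varepsilon_i\in\cL(X_i,P)$, and a homomorphism of algebras $c:\cL'(P\oplus W,P\oplus W)\to k$ such that
\begin{itemize}
\item[\rm(i)] $\pi_i\varepsilon_i=I$, and $\pi_i\varepsilon_j=0$ for $i\ne j$;
\item[\rm(ii)] $\pi_i\sigma\varepsilon_i\in c(\sigma)I+\mathfrak r$ for all $\sigma\in\cL'(P,P)$, where $\sigma$ is identified with $\sigma\oplus0$;
\item[\rm(iii)] $c(0\oplus I)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $J=J_1\oplus\dots\oplus J_e$ and let $g$ be its order. The matrix $J$ has a cyclic vector $u$. Fix an integer $l\ge3v+g+|W|$.

\begin{step}[the matrix $P$]
Let $\xi$ and $\zeta$ be the nodes that contain the rows and the columns of $B$; then $\deg\zeta=\deg\xi-1$. Let $Y$ be the restriction of $X$ to the nodes of degree at least $\deg\xi$, and let $\eta\in\varGamma(Y,X)$ be the inclusion. By the hypothesis on weights,
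\[
X\eta=\eta Y,\qquad B\eta=0,\qquad B=\eta B^\circ\quad\text{for some }B^\circ\in\cM(X,Y).
\]
Put
\[
P=\begin{bmatrix}X&&&&\\B&X&&&\\&\ddots&\ddots&&\\&&B&X&\\&&&B^\circ&Y\end{bmatrix}
\qquad(l\text{ copies of }X).
\]
For $0\le s<l$, let $\iota_s\in\varGamma(X,P)$ and $\beta_s\in\varGamma(P,X)$ be the inclusion of the $s$th copy of $X$ and the projection onto it. Let $\beta_l$ be the projection onto $Y$ followed by $\eta$, and let $\beta_{-1}=0$. Then $\beta_sP=X\beta_s+B\beta_{s-1}$ for $0\le s\le l$, and $B\beta_l=0$. Hence
\[
\pi=\sum_{s=0}^l\beta_s\otimes J^su:P\to X(J),\qquad
\pi_\mu=\sum_{s=0}^l\mu^s\beta_s:P\to X(\mu)\quad(\mu\in k)
\]
are morphisms. Next,
\begin{equation}\label{shift}
P\iota_s-\iota_sX=\iota_{s+1}B\qquad(0\le s\le l-2).
\end{equation}
Since $B\in\cN_q(X,X)$ for $q<v$, induction on $q$ gives $\iota_s\in\Lambda_q(X,P)$ for $q<v$ and $s\le l-1-q$. Thus
\[
\iota_0,\dots,\iota_{l-v}\in\cL(X,P).
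\]
\end{step}

\begin{step}[the polynomials $c_\sigma$]
Put $Q=P\oplus W$. Extend $\beta_s$, $\pi$, $\pi_\mu$ by zero to $Q$, and regard $\iota_s$ as maps into $Q$. If $\iota\in\cL(X,Q)$, then $\pi_\mu\iota\in R$ for every $\mu$, and so all $\beta_s\iota$ lie in $R$. Therefore
\[
f_\iota(\mu):=\chi(\pi_\mu\iota)=\sum_{s=0}^l\chi(\beta_s\iota)\mu^s
\]
is a polynomial of degree at most $l$. For $\sigma\in\cL'(Q,Q)$, put $c_\sigma=f_{\sigma\iota_0}$.

The matrix $\psi=\pi_\mu\sigma$ lies in $\cL'(Q,X(\mu))$, so $X(\mu)\psi-\psi Q\in\cN'(Q,X)$. Multiply this on the right by $\iota_s$, where $s<l-v$. By \eqref{shift},
\[
X\psi\iota_s-\psi\iota_sX+\mu B\psi\iota_s-\psi\iota_{s+1}B\in\cN'(X,X).
\]
By \eqref{cong}, $\chi(\psi\iota_{s+1})=\mu\chi(\psi\iota_s)$. Hence
\begin{equation}\label{mus}
f_{\sigma\iota_s}=\mu^sc_\sigma\qquad(0\le s\le l-v).
\end{equation}
Taking $s=l-v$, we find that $\deg c_\sigma\le v$.
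\end{step}

\begin{step}[the polynomials $c_\sigma$ are constant]
We first prove that $c_{\tau\sigma}=c_\tau c_\sigma$ for all $\sigma,\tau\in\cL'(Q,Q)$. Write $c_\sigma=\sum_{j\le v}a_j\mu^j$ and put
\[
w_s=\sigma\iota_s-\sum_ja_j\iota_{s+j}\in\cL(X,Q)\qquad(0\le s\le l-2v).
\]
By \eqref{mus},
\[
f_{\iota_s}=\mu^s,\qquad f_{w_s}=0,\qquad f_{\tau w_s}=\mu^s(c_{\tau\sigma}-c_\tau c_\sigma).
\]
Suppose that $c_{\tau\sigma}\ne c_\tau c_\sigma$, and consider the pairing $(\psi,\iota)\mapsto\chi(\psi\iota)$ on $\cL(Q,X)\times\cL(X,Q)$. Pairing first with all $\pi_\mu$ and then with all $\pi_\mu\tau$, we see that
\[
\iota_0,\dots,\iota_{l-v},\ w_0,\dots,w_{l-2v}
\]
define linearly independent functionals on $\cL(Q,X)$. So the rank $\kappa$ of the pairing is at least $2l-3v+2$.

On the other hand, choose $\psi_a$ and $\iota'_b$ ($1\le a,b\le\kappa$) with $\chi(\psi_a\iota'_b)=\delta_{ab}$. The block matrix $[\psi_a\iota'_b]$ is invertible because $\ker\chi$ is nilpotent. It factors through a space of dimension $|Q|$, so $\kappa|X|\le|Q|\le(l+1)|X|+|W|$. Thus $2l-3v+2\le l+1+|W|$, contrary to the choice of $l$.

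In particular, $c_\sigma^j=c_{\sigma^j}$ has degree at most $v$ for all $j$, so $c_\sigma$ is a constant $c(\sigma)$. The map $c$ is a homomorphism of algebras, and it clearly satisfies (iii).
\end{step}

\begin{step}[the matrices $\varepsilon_i$]
The vectors $u,Ju,\dots,J^{g-1}u$ form a basis. Define $\varepsilon\in\cL(X(J),P)$ by $\varepsilon(I\otimes J^su)=\iota_s$ for $0\le s<g$. Then $\pi\varepsilon=I$. By \eqref{mus}, applying $\chi$ to the blocks of
\[
\pi\sigma\iota_s=\sum_j\beta_j\sigma\iota_s\otimes J^ju
\]
gives the vector $c(\sigma)J^su$. Hence $\pi\sigma\varepsilon\in c(\sigma)I+\mathfrak r$. The components $\pi_i$ and $\varepsilon_i$ of $\pi$ and $\varepsilon$ with respect to $X(J)=X_1\oplus\dots\oplus X_e$ satisfy (i) and (ii).\qedhere
\end{step}
\end{proof}

We add two remarks. First, let $E=P^h\oplus W^{h'}$. For $S\in\cL'(E,E)$, let $c(S)$ be the $h\times h$ matrix obtained by applying $c$ to the blocks of $S$ that map copies of $P$ to copies of $P$. By (iii), $c$ vanishes on products that pass through $W$. So $S\mapsto c(S)$ is a homomorphism of algebras, and
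\begin{equation}\label{inv}
c(S)\text{ is invertible whenever }S\text{ is invertible}.
\end{equation}

Second, the proof of Lemma \ref{cover} uses only Lemma \ref{ext}, the relations \eqref{cong}, and the weights. These do not change when the order of all products is reversed. So there is a \emph{dual lemma}, in whose proof $Y$ is the restriction of $X$ to the nodes of degree at most $\deg\zeta$. It gives a matrix $P^*$, morphisms $\pi_i^*:X_i\to P^*$, matrices $\varepsilon_i^*\in\cL(P^*,X_i)$, and a homomorphism $c^*$ such that $\varepsilon_j^*\pi_i^*=\delta_{ij}I$ and $\varepsilon_i^*\sigma\pi_i^*\in c^*(\sigma)I+\mathfrak r$.

\subsection{Proof of Theorem \ref{eight}}\label{s23}

Suppose that there is a nonzero exceptional value; otherwise there is nothing to prove. By Lemma \ref{weights}, all nonzero entries of $X$ and $B$ have weight $0$.

\setcounter{step}{0}
\begin{step}\label{alive}
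\emph{For each exceptional $\lambda$, there are a Jordan cell $J$ with eigenvalue $\lambda$ and a matrix $W$ such that}
\begin{equation}\label{al}
\cN'(W,X(J))\not\subset\cB(W,X(J))\quad\text{\emph{or}}\quad\cN'(X(J),W)\not\subset\cB(X(J),W).
\end{equation}

Let $M$ be a matrix which shows that $\lambda$ is exceptional. Take a cell $J$ of $M_v$ with eigenvalue $\lambda$, and let $C$ be the corresponding $v$-cluster. Some active box after $M_v$ has a row or a column in $C$. Indeed, if $C$ contains all nodes, then any active box does; otherwise $C$ must be joined to another cluster. Let $M_q$ be the first such box, and put $W=H_{q-1}$.

The restriction of $W$ to $C$ is a direct summand of $W$ and is equal to $X(J)$. Since $W-H\in\cN_{v-1}$, Lemma \ref{ext} gives $\cN'(W,W)=\cN_v$. Take an entry of $M_q$ in a row or a column of $C$. Its matrix $V_{ij}^{\xi\zeta}$ lies in $\cN_{q-1}\subset\cN_v$ but not in $\cN_q$. By \eqref{act}, it does not lie in $\cB(W,W)$. It is concentrated in the rows or in the columns of $C$, which proves \eqref{al}.
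\end{step}

\begin{step}
\emph{The first alternative in \eqref{al} holds for at most four values of $\lambda$.}

Suppose that it holds for cells $J_1,\dots,J_5$ with distinct eigenvalues, and put $X_i=X(J_i)$. Passing to a direct sum, we may use the same $W$ for all $i$. Put $\cB_i=\cB(W,X_i)$. Take the greatest $j$ such that $\mathfrak r^j\cN'(W,X_i)\not\subset\cB_i$, and choose in this space a matrix $G_i\notin\cB_i$. Then
\[
G_i\in\cN'(W,X_i),\qquad\mathfrak rG_i\subset\cB_i .
\]

Apply Lemma \ref{cover}. For a tuple $\phi=(\phi_1,\dots,\phi_5)$ of $2h\times h$ matrices of rank $h$, put
\[
E_\phi=\begin{bmatrix}P^{2h}&\varepsilon_1G_1\otimes\phi_1&\cdots&\varepsilon_5G_5\otimes\phi_5\\&W^h&&\\&&\ddots&\\&&&W^h\end{bmatrix}.
\]
It differs from $E=P^{2h}\oplus W^{5h}$ by an element of $\cN'(E,E)$. Let $SE_\phi=E_{\phi'}S$ with an invertible $S=[S_{ij}]_{i,j=0}^5\in\varGamma(E,E)$. By Lemma \ref{ext}(a),(c), $S\in\cL'(E,E)$. The $(0,i)$ block of the equality is
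\[
S_{00}(\varepsilon_iG_i\otimes\phi_i)-\sum_{j=1}^5(\varepsilon_jG_j\otimes\phi'_j)S_{ji}=P^{2h}S_{0i}-S_{0i}W^h .
\]
Multiply it on the left by $\pi_i\otimes I$. Since $\pi_i$ is a morphism, the blocks on the right-hand side fall into $\cB_i$. By (i) and (ii) of Lemma \ref{cover},
\[
G_i\otimes c(S)\phi_i\equiv(G_i\otimes\phi'_i)S_{ii}
\]
modulo matrices with blocks in $\cB_i$. Apply to each block a linear functional that vanishes on $\cB_i$ and is $1$ on $G_i$. We obtain
\[
c(S)\phi_i=\phi_i'T_i
\]
for some $h\times h$ matrix $T_i$. By \eqref{inv}, $c(S)$ is invertible, and hence so is $T_i$.

Thus $\phi'$ lies in the orbit of $\phi$ under ${\rm GL}_{2h}\times{\rm GL}_h^5$, a group of dimension $9h^2$. The tuples $\phi$ form a variety of dimension $10h^2$. By Lemma \ref{par}, $h^2\le2h|P|+5h|W|$, which is false for large $h$.
\end{step}

By the dual lemma and the same argument with all products reversed, the second alternative in \eqref{al} also holds for at most four values. This proves Theorem \ref{eight}.\qed

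\subsection{Proof of Theorem \ref{two}}

Let the parameter of the line stand in the $v$th box, and let a point $M=X(J_m(a))$ of the line belong to another line. The parameter of that line stands in an active box $M_q$ of $M$, and all free entries of $M$ after $M_q$ are zero. We have $q\ne v$ since the lines are distinct. If $q<v$, then $M_v=0$, so $m=1$ and $a=0$. It therefore suffices to prove that at most two points of the line have an active box after the $v$th.

Suppose that $X_1,X_2,X_3$ are three such points. Their eigenvalues are exceptional and distinct, so all nonzero entries of $X$ and $B$ have weight $0$. In Step \ref{alive} of Section \ref{s23} we now have $W=X_i$, so $\cN'(X_i,X_i)\not\subset\cB_i:=\cB(X_i,X_i)$. Take a space $\mathfrak r^j\cN'(X_i,X_i)\mathfrak r^{j'}\not\subset\cB_i$ with the greatest $j+j'$, and choose in it a matrix $G_i\notin\cB_i$. Then $\mathfrak rG_i+G_i\mathfrak r\subset\cB_i$.

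Take $P^*$ from the dual lemma with $W=0$, and then $P$ from Lemma \ref{cover} with $W=P^*$. For $\phi=(\phi_1,\phi_2,\phi_3)\in{\rm GL}_h^3$, put
\[
E_\phi=\begin{bmatrix}P^h&\Phi\\0&(P^*)^h\end{bmatrix},\qquad
\Phi=\sum_{i=1}^3\varepsilon_iG_i\varepsilon_i^*\otimes\phi_i .
\]
Let $SE_\phi=E_{\phi'}S$ with an invertible $S=[S_{ij}]_{i,j=0}^1$. As before, all blocks of $S$ lie in the spaces $\cL'(\cdot,\cdot)$, and
\[
S_{00}\Phi-\Phi'S_{11}=P^hS_{01}-S_{01}(P^*)^h .
\]
Multiplying by $\pi_i\otimes I$ on the left and by $\pi_i^*\otimes I$ on the right, and reducing modulo $\cB_i$, we get
\[
c(S)\phi_i=\phi'_i\,c^*(S_{11})\qquad(i=1,2,3).
\]
Here $c^*$ is applied block by block. The matrix $c(S)$ is invertible by \eqref{inv}, and hence so is $c^*(S_{11})$. So $\phi'$ lies in the orbit of $\phi$ under a group of dimension $2h^2$, whereas $\phi$ ranges over a variety of dimension $3h^2$. For large $h$ this contradicts Lemma \ref{par}. Together with Example \ref{ex2}, this proves the theorem.\qed

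\section{The number of points and lines}\label{S3}

\subsection{Introduction}

For a tame algebra $A$, let $\mu_A(d)$ be the least number of one-parameter families that contain all but finitely many indecomposable modules of dimension $d$. It is finite by the definition of tame type \cite{dro,cb}. Gabriel, Nazarova, Roiter, Sergeichuk, and Vossieck \cite{gnrsv} realized the families as punched straight lines. Starting from their work, Br\"ustle \cite{bru} obtained a doubly exponential bound on the number of lines.

The closest earlier results are those of Br\"ustle and Sergeichuk \cite{bs}. They proved that the number of points and lines in Theorem \ref{old}(I) is at most $4^s$, where $s=\dim\cM_{\un\times\un}$ is a quadratic form in $\un$. They deduced that the indecomposable modules of dimension at most $d$ over a tame algebra fall into at most
\[
\binom{d+r}{r}4^{d^2(\delta_1^2+\dots+\delta_r^2)}
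\]
single modules and one-parameter families, where $\delta_1,\dots,\delta_r$ are the dimensions of the indecomposable projective modules. We replace the quadratic exponents by linear ones.

\begin{theorem}\label{main1}
If a linear matrix problem with $t$ strips is not wild, then for all $n$ and $N$ its indecomposable canonical matrices that have $n$ nodes and size $N$ form at most
\[
2^{5N+7n}\,t^n\le2^{12N}t^n
\]
points and straight lines, all step-sequences being counted together. Each of these matrices has fewer than $N+4n$ nonzero free entries.
\end{theorem}

For algebras, even the base of the exponential can be chosen independently of the algebra.

\begin{theorem}\label{main2}
Let $A$ be a tame algebra with $r$ simple modules. For every $d$, there is a list of at most $2^{72d}r$ pairs of homomorphisms $f_0,f_1:P_1\to P_0$ of projective modules such that every indecomposable module of length at most $d$ is isomorphic to the cokernel of $f_0+\lambda f_1$ for a pair from the list and some $\lambda\in k$. In particular,
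\[
\mu_A(d)\le2^{72d}r .
\]
\end{theorem}

The next two examples show that both bounds are sharp up to the values of the absolute constants.

\begin{example}
Let $\varGamma$ consist of the matrices $S\oplus S'$, where $S$ and $S'$ are upper triangular $n\times n$ matrices with the same diagonal, and let $\cM=\matr{0}{k^{n\times n}}{0}{0}$. This is the problem of a bunch of two chains, which is tame \cite{nr,bon}. For $\un=(1,\dots,1)$ we have $t=N=2n$, and an $n\times n$ matrix $F$ is transformed into $S^{-1}FS'$. The determinant and the Bruhat cell of a nonsingular $F$ are invariant. If $F$ is decomposable, then the permutation of its Bruhat cell preserves a proper nonempty subset of $\{1,\dots,n\}$. So the cell of each $n$-cycle contains infinitely many indecomposable classes. A line lies, up to finitely many points, in at most one cell. Hence there are at least $(n-1)!\ge2^{-2N}t^n$ lines.
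\end{example}

\begin{example}
Let $A=k[x,y]/(xy,x^{s+1},y^{s+1})$. By \cite{gp}, $A$ is tame, and it has a one-parameter family in dimension $d>1$ for each primitive cyclic word of length $d$ in two letters that has no run of more than $s$ equal letters. Different words give nonisomorphic modules. The number of words grows exponentially for $s\ge2$, at a rate that tends to $2$ as $s\to\infty$. More generally, all nondomestic string algebras have exponential growth; see \cite{ekm}.
\end{example}

Thus the supremum of $\limsup_d\mu_A(d)^{1/d}$ over all tame algebras lies between $2$ and $2^{72}$. We have not tried to optimize the upper constant, and we do not know whether the supremum is $2$.

The proofs count the possible trees and then the canonical matrices with a given tree. The gain comes from counting trees up to isomorphism, that is, without a numbering of their nodes. Trees of coefficients were used by Ringel \cite{rin} to describe exceptional modules, and such trees were used by Kinser \cite{kin} to count tree modules. Here the eigenvalues have to be counted as well, which is done by Theorem \ref{eight} and the lemmas below.

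\subsection{Canonical matrices with a given tree}

\begin{lemma}\label{row}
Let $M_v$ and $M_q$, $v<q$, be Weyr boxes of a canonical matrix of a tame problem. Let a set $C$ of nodes be both a $(v-1)$-cluster and a $(q-1)$-cluster, and let it meet both boxes. Then the boxes meet different rows of $C$.
\end{lemma}

\begin{proof}
Suppose that they meet the same row, which we call the marked row. Use the notation of Section \ref{s22} for the box $M_v$ and the cluster $C$. Let $X'$ and $B'$ be the matrices that \eqref{XJ} attaches to $M_q$ and $C$. Then $X'-X\in\cN_{v-1}(X,X)$ and $B'\in\cN'(X,X)$. Let $\mathcal K$ consist of the matrices from $\cM(X,X)$ that vanish on the places of $M_1,\dots,M_q$.

By (A2), the rows of $C$ below the marked row are covered by $M_1,\dots,M_{v-1}$, and the boxes $M_v,\dots,M_q$ meet no row of $C$ other than the marked one. Hence
\begin{equation}\label{K}
\rho B,\ \rho B',\ B'\rho\in\mathcal K\qquad\text{for all }\rho\in\ker\chi .
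\end{equation}
By \eqref{act},
\begin{equation}\label{K2}
\cB(X',X')\cap(kB'+\mathcal K)\subset\mathcal K .
\end{equation}

Let $a=J_2(0)^{h}\oplus0_h$. This $3h\times3h$ matrix has rank $h$, and its centralizer has dimension $5h^2$. For $b\in k^{3h\times3h}$, put
\[
E_b=X'\otimes I+B\otimes a+B'\otimes b .
\]
Let $SE_b=E_{b'}S$ with an invertible $S$. By Lemma \ref{ext}, $S\in R\otimes k^{3h\times3h}$, so $S\in I\otimes s+\mathfrak r$ for an invertible matrix $s$. Reducing the equality modulo $\cN'(X,X)$ and using \eqref{cong}, we get $sa=as$.

Let $z$ be a row vector with $za=0$; then also $zsa=0$. Multiply $E_{b'}S-SE_b=0$ on the left by $I\otimes z$ and put $S_z=(I\otimes z)S$. By \eqref{K},
\[
X'S_z-S_z(X'\otimes I)+B'\otimes(zb's-zsb)\equiv0
\]
modulo matrices with blocks in $\mathcal K$. By \eqref{K2}, $zb's=zsb$. So the columns of $b'-sbs^{-1}$ lie in the image of $a$. For a given $b$, such matrices $b'$ form a set of dimension at most $5h^2+3h^2$, whereas $b$ ranges over a space of dimension $9h^2$. For large $h$ this contradicts Lemma \ref{par}.
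\end{proof}

\begin{lemma}\label{cells}
Let $M$ be a canonical matrix of a tame problem. If $M$ has $n$ nodes and at most $a$ of its rows meet active boxes, then $M$ has at most $a+2n-1$ cells.
\end{lemma}

\begin{proof}
To each cell, lying in a box $M_v$, assign one of the $(v-1)$-clusters of its Jordan chain and the row in which this cluster meets $M_v$. Any two clusters, at whatever steps, are nested or disjoint as sets of nodes. So there are at most $2n-1$ such sets, and at most $2n-1$ cells are the last ones to which their cluster is assigned.

It remains to show that the other cells have distinct rows. This is clear for cells of one box. Consider a cell in $M_v$ whose cluster $C$ is also assigned to a cell of a later box $M_q$. By Lemma \ref{row} and (A2), $M_q$ meets a higher row of $C$ than $M_v$ does. So the row of our cell is covered by $M_1,\dots,M_{q-1}$. If it also met a Weyr box $M_{v'}$ with $v'>v$, we would have $v'<q$, and $C$ would be a $(v'-1)$-cluster. This contradicts Lemma \ref{row}.
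\end{proof}

\begin{lemma}\label{count}
Fix a tree $\tau$ with $n$ nodes and a number $a$. Let $M$ range over the indecomposable canonical matrices of a tame problem whose tree is isomorphic to $\tau$ and in which at most $a$ rows meet active boxes. Then there are at most $8^{a+2n}$ distinct sets $\langle M\rangle$.
\end{lemma}

\begin{proof}
The tree determines $\un$. Number the nodes of $\tau$, and for each $M$ fix an isomorphism of its tree with $\tau$. Using Theorem \ref{eight}, number the exceptional values for each initial sequence of boxes by some of the integers $1,\dots,8$.

List the cells of $M$ that are not in its last active box. Take the boxes in their order, and order the cells of one box by the least number of a node in the resulting cluster. Replace each cell by the number of its eigenvalue. By Lemma \ref{cells}, we get a word of length less than $a+2n$ in eight letters. There are fewer than $8^{a+2n}$ such words. We show that the word determines $\langle M\rangle$.

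Let $M$ and $M'$ have the same word, and let $\theta$ be the resulting isomorphism of their trees. We prove by induction on $q$ that either $\langle M\rangle=\langle M'\rangle$ or the following holds:
\begin{quote}
the first $q$ boxes of $M$ and $M'$ coincide, $\theta$ matches their links, and for every node $\xi$ the corresponding rows of $\xi$ and $\theta(\xi)$ lie in the same $q$-strip.
\end{quote}
This is clear for $q=0$. Let it hold for $q-1$. By (A4), $M_q$ and $M'_q$ have the same place and fall under the same case of (A3). If they are not active, then they are equal and nothing else changes.

Let them be active. A link lies in the $q$th box if and only if its row and its column lie in two given $(q-1)$-strips. So $\theta$ matches the links of $M_q$ with those of $M'_q$. If the boxes have the form $\matr0I00$, then they have the same rank and hence are equal.

If they are Weyr boxes, then $\theta$ matches their Jordan chains, and the same number of letters of both words has been used so far. If no letters remain, then $M_q$ and $M'_q$ are the last active boxes, and $\langle M\rangle=\langle M'\rangle$. Otherwise neither of them is the last active box. Matched chains then correspond to the same letter and so have the same eigenvalue. Hence $M_q=M'_q$.

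When $M_q=M'_q$, the description of the new strips in the proof of Lemma \ref{clusters} shows that $\theta$ preserves the $q$-strips. This completes the induction. If it runs through all boxes, then $M=M'$.
\end{proof}

\subsection{Proof of Theorem \ref{main1} for matrix problems}

We count the trees with $n$ nodes and $N$ rows up to isomorphism. Choose a root and record its class, in at most $t$ ways. Define the word of a node recursively as follows. Go through its rows and then through its columns, in the order of strips. At each of them, take in turn the links that attach a child to this row or column. For each such link, write the index $j\in\{1,\dots,t\}$ of the strip that contains its other end, followed by the word of the child. After the last of these links, write a separator.

The index $j$ determines the class of the child and the label of the link, so the class and the word of the root determine the tree. This word consists of $n-1$ indices and $2N$ separators. Hence there are at most
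\[
t\binom{2N+n-1}{n-1}t^{n-1}\le2^{2N+n}t^n
\]
trees. By Lemma \ref{count} with $a=N$, the number of points and lines is at most $2^{2N+n}t^n\cdot8^{N+2n}=2^{5N+7n}t^n$.

A nonzero free entry is a link or a diagonal entry of a cell. There are $n-1$ links. A cell has one more diagonal entry than it has links, so by Lemma \ref{cells} the cells have at most $(n-1)+(N+2n-1)$ diagonal entries in all. The total is less than $N+4n$.\qed

\subsection{Proof of Theorem \ref{main2} for algebras}

Morita equivalence preserves length and projectivity, so we may assume that $A$ is the path algebra of a quiver with $r$ vertices modulo an admissible ideal. We use left modules and write $\alpha u$ for a path $u$ followed by an arrow $\alpha$.

At most four arrows start at each vertex, and at most four end at it. Indeed, $A/\rad^2A$ is tame, so its separated quiver is a union of Dynkin and Euclidean diagrams \cite{gab,df,naz}.

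Theorem \ref{main1} by itself would give a base depending on $\dim A$. To avoid this dependence, we show that only $4d$ rows can meet active boxes. We use leading terms, as in the theory of Gr\"obner bases.

\setcounter{step}{0}
\begin{step}[the matrix problem]
Order the paths by length, and paths of equal length lexicographically. Then $u<u'$ implies $\alpha u<\alpha u'$ whenever both products are defined. Call a path \emph{standard} if it is not equal in $A$ to a linear combination of greater paths. The standard paths form a basis of $A$. Every path $u$ is a combination of standard paths $u'\ge u$. If $\alpha u$ is standard, then so is $u$.

Let $\Delta$ consist of the matrices of the right multiplications on $A$ in this basis, listed in decreasing order. They are upper triangular, and two basis paths lie in the same class if and only if they start at the same vertex. Consider the tame problem \eqref{pres}.

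A matrix of this problem is the matrix of a homomorphism $f:P_1\to P_0$. Its nodes are the generators $\xi$ of the indecomposable summands of $P_0$ and the generators $\zeta$ of those of $P_1$. The rows of $f$ correspond to the basis vectors $u\xi$, where $u$ is a standard path starting at the vertex of $\xi$. From the bottom upwards, they are ordered first by $u$ and then by $\xi$; the order of the generators at one vertex is the same for all $u$.

The free entries are the coefficients of $u\xi$ in $f(\zeta)$, where $u$ has positive length and ends at the vertex of $\zeta$. Indeed, if $w$ has positive length, then the coefficient of $u\xi$ in $f(w\zeta)$ depends only on those coefficients of $f(\zeta)$ that lie in lower strips.
\end{step}

\begin{step}[the rows that meet active boxes]
Let $M$ be the canonical matrix of a minimal presentation $f$ of an indecomposable module of length $\ell\le d$, and put $K=f(P_1)$. The \emph{leading row} of a nonzero vector from $P_0$ is the lowest row in which its coordinate is nonzero. Let $\cT$ be the set of rows that are not leading for any vector of $K$. It has $\ell$ elements, and it contains all the generators $\xi$ since $K\subset\rad P_0$.

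Let $u\xi$ be the leading row of $z\in K$, and let $\alpha u$ be standard. By the properties of the order,
\begin{equation}\label{lead}
\alpha u\xi\text{ is the leading row of }\alpha z\in\rad K .
\end{equation}
Hence $\alpha u\xi\in\cT$ implies $u\xi\in\cT$. Let $\cT^+$ be the set of rows $\alpha u\xi$ with $u\xi\in\cT$. It has at most $4\ell$ elements and contains all elements of $\cT$ other than the generators.

We claim that every row that meets an active box lies in $\cT^+$. Let an active box $M_q$ contain the entry in a row $\alpha u\xi$ and a column $\zeta$, and suppose that $u\xi\notin\cT$. Take $z=f(z')$ as in \eqref{lead}. The arrow $\alpha$ ends at the vertex of $\zeta$. So there is an endomorphism of $P_1$ that sends $\zeta$ to $\alpha z'$ and the other generators to $0$. Extended by zero on $P_0$, it gives a matrix $S\in\rad\Lambda$.

The only nonzero free entries of $MS-SM$ are the coordinates of $\alpha z$, placed in the column $\zeta$. The lowest of them lies in $M_q$, and none of them lies in a preceding box. So $S\in\Lambda_{q-1}$, its diagonal blocks are zero, and $MS-SM$ is nonzero on $M_q$. By (A3), $M_q$ is not active. This proves the claim.

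Let $P_0$ and $P_1$ have $m_0$ and $m_1$ generators. Then $m_0\le\ell$. The number $m_1=\dim K/\rad K$ is the number of rows that are leading for $K$ but not for $\rad K$. By \eqref{lead}, these rows lie in $\cT^+\setminus\cT$. Hence $m_1\le4\ell-(\ell-m_0)\le4\ell$, and $M$ has $n=m_0+m_1\le5d$ nodes.
\end{step}

\begin{step}[the number of trees]
Form a graph whose vertices are the elements of $\cT$ and the generators $\zeta$. Draw an edge $u\xi\to\alpha u\xi$ labelled by $\alpha$ whenever both ends lie in $\cT$. For each link in a row $\alpha u\xi$ and a column $\zeta$, draw an edge $u\xi\to\zeta$ labelled by $\alpha$; this is possible by the claim.

The edges of the first kind form a forest with one component for each generator $\xi$. Contracting these components gives the tree of $M$. So our graph is a tree with at most $5d$ vertices. Send $u\xi$ to the end of $u$, and $\zeta$ to its vertex; this maps the tree to the quiver. The tree, together with this map and the set of vertices $\zeta$, determines the tree of $M$, since the path $u$ can be read from the labels between $\xi$ and $u\xi$.

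There are at most $4^{s-1}$ rooted plane trees with $s$ vertices. Take the root in $\cT$; its vertex in the quiver can be chosen in $r$ ways. For each other vertex, once the image of its parent is known, there are at most $8$ choices for the label and direction of the edge joining them, and $2$ choices for whether it lies in $\cT$. So the number of possible trees of $M$ is at most
\[
\sum_{s=1}^{5d}64^{s-1}r\le2^{30d}r .
\]
\end{step}

By Lemma \ref{count} with $a=4d$ and $n\le5d$, each tree gives at most $8^{14d}=2^{42d}$ sets $\langle M\rangle$. Each of these sets has the form $\{f_0+\lambda f_1\mid\lambda\in k\}$, with $f_1=0$ for a point. This proves the first statement of the theorem.

Finally, regard $f_0+\lambda f_1$ as a homomorphism of $A$-$k[\lambda]$-bimodules. Its cokernel modulo torsion is free over $k[\lambda]$, and for all but finitely many $a\in k$ it specializes at $\lambda=a$ to the cokernel of $f_0+af_1$. So each pair of the list gives at most one one-parameter family. A module of dimension $d$ has length at most $d$, and hence $\mu_A(d)\le2^{72d}r$.\qed

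\end{document}
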